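\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,bm}

\newcommand{\bT}{\bm{T}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Realization Problem for Joint Spectra]
{The Realization Problem for the Taylor and \\ S\l odkowski Spectra of Commuting Tuples}
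\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d$, we determine which sets can be the left spectrum and the Taylor spectrum of a commuting $d$--tuple of Hilbert space operators. Let $\emptyset\ne L\subseteq X\subset\C^d$ be compact. We prove that there is a commuting $d$--tuple $\bT$ with $\sigma_\ell(\bT)=L$ and $\sigma_T(\bT)=X$ if and only if
$$
\max_X u=\max_L u
$$
for every function $u$ plurisubharmonic near $X$. The tuple can always be chosen subnormal. In particular, we find all Taylor spectra of spherical isometries, which are fixed points of the generalized spherical Aluthge transform. For $d=2$ we also find all chains $\sigma_{\pi,0}\subseteq\sigma_{\pi,1}\subseteq\sigma_{\pi,2}$ of S\l odkowski spectra, and all triples $\sigma_\ell\subseteq\sigma_r\subseteq\sigma_T$ of subnormal pairs. In both cases the only further constraint is that the middle set contain the boundary of the Taylor spectrum. The Hartogs phenomenon imposes none, as we illustrate with a spherical shell.
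\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

Let $\cH$ be a separable complex Hilbert space and let $\bT=(T_1,\dots,T_d)$ be a commuting $d$--tuple of bounded operators on $\cH$. Write $T_j=V_jP$, with $P:=(\sum_jT_j^*T_j)^{1/2}$, for its spherical polar decomposition, and let $\Delta_t(\bT):=(P^tV_1P^{1-t},\dots,P^tV_dP^{1-t})$ be its generalized spherical Aluthge transform. C. Benhida, R.E. Curto, S.H. Lee and J. Yoon \cite{BCLY} compared the \emph{spectral pictures} of $\bT$ and $\Delta_t(\bT)$, that is, their Taylor, essential, Harte and S\l odkowski spectra and their index functions. For $0<t<1$ most of these data are preserved. The fixed points of $\Delta_t$ include the \emph{spherical isometries} ($P=I$), which are subnormal \cite{Ath}. Such a comparison does not say which spectral pictures exist, either in general or at a fixed point. That is the question we study here.

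We write $\sigma_T$, $\sigma_\ell$ and $\sigma_r$ for the Taylor, left and right spectra, and $\sigma_\ell=\sigma_{\pi,0}\subseteq\cdots\subseteq\sigma_{\pi,d}=\sigma_T$ for the spectra of Z. S\l odkowski \cite{Slo1}. For $d=1$, compact sets $\emptyset\neq L\subseteq X$ are the left spectrum and the spectrum of an operator exactly when $\partial X\subseteq L$. The same condition relates a subnormal operator to its minimal normal extension, by J. Bram's theorem \cite{Bra}. For $d>1$ this condition already fails on the Hardy space of the polydisc. Several weaker necessary conditions are known: M. Putinar's spectral inclusion for subnormal tuples \cite{Put}, the inclusion $\partial\sigma_T\subseteq\sigma_\ell\cup\sigma_r$ for pairs \cite{Cu,Wro}, and S\l odkowski's maximum principles \cite{Slo3,Slo4}.

The closest earlier converse that we know is also S\l odkowski's. In \cite{Slo2} he realized analytic multifunctions from a planar domain to $\C$ by uniform algebras and by analytic families of operators. That work uses the pseudoconvexity of the complement of the graph, which is special to complex codimension one. Our results are stated in terms of the following notion.

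\begin{definition}
A pair $(L,X)$ of compact sets $\emptyset\ne L\subseteq X\subset\C^d$ is \emph{admissible} if $\max_Xu=\max_Lu$ for every function $u$ which is plurisubharmonic on a neighborhood of $X$.
\end{definition}

\begin{theorem}\label{thmA}
Let $d\ge1$, and let $\emptyset\ne L\subseteq X\subset\C^d$ be compact. The following statements are equivalent.
\begin{itemize}
\item[(i)] $(L,X)$ is admissible.
\item[(ii)] There is a commuting $d$--tuple $\bT$ with $\sigma_\ell(\bT)=L$ and $\sigma_T(\bT)=X$.
\item[(iii)] There is a subnormal $d$--tuple $\bS$, with minimal normal extension $\bN$, such that $\sigma_\ell(\bS)=\sigma_T(\bN)=L$ and $\sigma_r(\bS)=\sigma_T(\bS)=X$.
\end{itemize}
\end{theorem}

Thus every commuting tuple has the same left and Taylor spectra as some subnormal tuple. Let $\mathbb{S}$ denote the unit sphere of $\C^d$.

\begin{corollary}\label{corSph}
A compact set $X\subset\C^d$ is the Taylor spectrum of a spherical isometry if and only if $(X\cap\mathbb{S},X)$ is admissible.
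\end{corollary}

For pairs we can prescribe the whole S\l odkowski chain.

\begin{theorem}\label{thmB}
Let $\emptyset\ne L\subseteq L_1\subseteq X\subset\C^2$ be compact. There is a commuting pair $\bT$ with
$$
\sigma_{\pi,0}(\bT)=L,\qquad\sigma_{\pi,1}(\bT)=L_1,\qquad\sigma_{\pi,2}(\bT)=X
$$
if and only if $(L,X)$ is admissible and $\partial X\subseteq L_1$. In that case $\bT$ can be chosen subnormal, with a normal extension whose spectrum is $L$.
\end{theorem}

Every subnormal tuple satisfies $\sigma_\ell\subseteq\sigma_r$, because an approximate eigenvector for $\bS$ is also one for $\bS^*$. The next result therefore lists all possible left, right and Taylor spectra of subnormal pairs.

\begin{theorem}\label{thmC}
Let $\emptyset\ne L\subseteq R\subseteq X\subset\C^2$ be compact. There is a commuting pair $\bT$ with
$$
\sigma_\ell(\bT)=L,\qquad\sigma_r(\bT)=R,\qquad\sigma_T(\bT)=X
$$
if and only if $(L,X)$ is admissible and $\partial X\subseteq R$. In that case $\bT$ can be chosen subnormal, with a normal extension whose spectrum is $L$.
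\end{theorem}

No pseudoconvexity is required of the interior of $X$. The following example shows why one might have expected otherwise.

\begin{example}
Let $X:=\{z\in\C^2:\frac12\le|z|\le1\}$. Each point of $X\setminus\mathbb{S}$ lies on a flat disc in $X$ with boundary in $\mathbb{S}$, so $(\mathbb{S},X)$ is admissible. Theorem \ref{thmB} gives a spherical isometry with Taylor spectrum $X$ whose Koszul complex, at every interior point of $X$, is exact except at the last stage. In this respect it resembles multiplication by $z$ on a Hardy space. Yet no space of scalar holomorphic functions on the shell which contains $1$ can have spectrum $X$: an identity $z_1g_1+z_2g_2=1$ would extend to the origin, by Hartogs' theorem. Theorem \ref{thmC} gives a second spherical isometry with Taylor spectrum $X$, for which $\sigma_\ell\cup\sigma_r$ consists only of the two boundary spheres. \qed
\end{example}

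Theorem \ref{thmA} rests on E. Poletsky's analytic discs \cite{Pol1} and L. Carleson's corona theorem \cite{Car}. The use of sequences of discs to describe sets with a maximum principle is due to Poletsky \cite{Pol2}. Theorems \ref{thmB} and \ref{thmC} are harder. We construct a holomorphic bundle of infinite rank, over the interior of $X$ with discs attached, in which every square-summable $1$--cocycle is a coboundary with a universal bound. The pair is multiplication by $z$ on the sections of this bundle. As by-products of Theorem \ref{thmA}, we describe the left and right spectra of tuples whose Harte and Taylor spectra agree, and we extend S\l odkowski's representation of bounded analytic multifunctions to values in $\C^m$.

We do not settle the realization problem for the entire spectral picture. We do not prescribe the essential spectrum or the index, the intermediate S\l odkowski spectra when $d\ge3$, or all triples $(\sigma_\ell,\sigma_r,\sigma_T)$ in which neither of the first two sets contains the other.

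Section \ref{Notation} fixes notation and records a limiting procedure. Section \ref{LeftTaylor} contains the proof of Theorem \ref{thmA} and its consequences. Section \ref{Pairs} is devoted to pairs.

\section{Notation and Preliminaries}\label{Notation}

For $\lambda\in\C^d$, we write the Koszul complex of $\bT-\lambda$ as
$$
0\longrightarrow\cH\otimes\Lambda^d\xrightarrow{\ \delta_d\ }\cdots\xrightarrow{\ \delta_2\ }\cH\otimes\Lambda^1\xrightarrow{\ \delta_1\ }\cH\longrightarrow0,
$$
and its homology as $H_j(\bT-\lambda)$. Then $\lambda\notin\sigma_T(\bT)$ if the complex is exact, and $\lambda\notin\sigma_r(\bT)$ if $\delta_1$ is onto. Also, $\lambda\notin\sigma_{\pi,k}(\bT)$ if $H_j(\bT-\lambda)=0$ for $j\ge d-k$ and $\delta_{d-k}$ has closed range. All these spectra are compact and nonempty. We refer to \cite{Tay1,Tay2,EP} for the long exact sequence, the spectral mapping theorem and other basic facts. The \emph{transpose} $\bT^t$ is $\bT^*$ acting on the conjugate Hilbert space; it satisfies $\sigma_T(\bT^t)=\sigma_T(\bT)$ and $\sigma_r(\bT^t)=\sigma_\ell(\bT)$.

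When $d=2$,
$$
\delta_2h=(-(T_2-\lambda_2)h,(T_1-\lambda_1)h),\qquad\delta_1y=(T_1-\lambda_1)y_1+(T_2-\lambda_2)y_2 .
$$
Consider the following estimates, for all $h,x\in\cH$ and $y\in\cH^2$:
\begin{gather}
\|h\|\le C\|\delta_2h\|,\label{E1}\\
\dist(y,\Ran\delta_2)\le C\|\delta_1y\|,\label{E2}\\
x=\delta_1y'\ \text{ for some $y'$ with }\ \|y'\|\le C\|x\|.\label{E3}
\end{gather}
We have $\lambda\notin\sigma_{\pi,1}(\bT)$ if and only if \eqref{E1} and \eqref{E2} hold for some $C$, and $\lambda\notin\sigma_T(\bT)$ if and only if all three hold. If $\bT$ has a normal extension with spectrum in $L$, then $\sigma_\ell(\bT)\subseteq L$, and \eqref{E1} holds with $C=1/\dist(\lambda,L)$.

We use the following standard \emph{local reduction} \cite{Tay1,EP}. Suppose that a complex of Hilbert spaces depends holomorphically on $z$, and that at $z=\lambda$ its first map is bounded below or its last map is onto. Then near $\lambda$ it splits holomorphically into an exact two-term complex and a complex which is shorter by one term. In particular, a complex which is exact at a point gives an exact complex of sheaves near that point.

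\begin{lemma}\label{lemBdry}
For a commuting pair, $\partial\sigma_T\subseteq\sigma_{\pi,1}$ and $\partial\sigma_T\subseteq\sigma_\ell\cup\sigma_r$.
\end{lemma}

\begin{proof}
If $\lambda$ lies outside either of the larger sets, two local reductions leave a single Hilbert space. According as this space is zero or not, a neighborhood of $\lambda$ misses $\sigma_T$ or is contained in it.
\end{proof}

For $Z\subset\C^d$ let $Z_\eps:=\{z:\dist(z,Z)<\eps\}$. Let $\D$ be the unit disc, and let $m$ be normalized arc length on $\T=\partial\D$.

\begin{lemma}\label{lemLim}
Let $L\subset\C^d$ be compact and let $(p_i)$ be a sequence in $\C^d$. For $n\ge1$ let $\bS^{(n)}$ be a $d$--tuple, on a possibly nonseparable space, which has a normal extension with spectrum in $\overline{L_{1/n}}$. Assume that each $\bar p_i$ is a joint eigenvalue of each $\bS^{(n)*}$. Then there is a $d$--tuple $\bS$ on a separable space with the following properties.
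\begin{itemize}
\item[(i)] $\bS$ has a normal extension with spectrum in $L$, and each $\bar p_i$ is a joint eigenvalue of $\bS^*$.
\item[(ii)] If, for large $n$, $\sum_j(S_j^{(n)}-\lambda_j)B_j^{(n)}=I$ with uniformly bounded $B_j^{(n)}$ commuting with $\bS^{(n)}$, then $\lambda\notin\sigma_T(\bS)$.
\item[(iii)] Let $d=2$ and $\lambda\notin L$. If \eqref{E2} or \eqref{E3} holds for $\bS^{(n)}-\lambda$ for large $n$, with $C$ independent of $n$, then it holds for $\bS-\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Form the Hilbert space ultraproduct of the $\bS^{(n)}$ along a free ultrafilter. The ultraproduct of the normal extensions is a normal extension of it, with spectrum in $L$. Unit eigenvectors of the adjoints give unit eigenvectors $\xi_i$. The identity in (ii) passes to the ultraproduct and gives a contracting homotopy for its Koszul complex. The estimates in (iii) pass to it as well; for \eqref{E2}, the uniform estimate \eqref{E1} keeps the approximating preimages bounded. Let $\bS$ be the restriction to the smallest reducing subspace containing all $\xi_i$. This subspace is separable, and the Koszul complex of $\bS-\lambda$ is an orthogonal summand of that of the ultraproduct.
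\end{proof}

\section{The Left and Taylor Spectra of Commuting $d$--tuples}\label{LeftTaylor}

\subsection{The maximum principle}
The necessity of admissibility is essentially S\l odkowski's (cf. \cite{Slo4}). We include a proof of the form that we need.

\begin{lemma}\label{lemNec}
For every commuting $d$--tuple $\bT$, the pair $(\sigma_\ell(\bT),\sigma_T(\bT))$ is admissible.
\end{lemma}

\begin{proof}
Call this pair $(L,X)$, and suppose that $\max_Xu>\max_Lu$. After regularizing and adding a small multiple of $|z|^2$, we may assume that $u$ is smooth and strictly plurisubharmonic. Let $p\in X\setminus L$ be a maximum point. Taylor's formula gives a polynomial $q$ with $q(p)=0$, and $c>0$, such that $\re q(z)\le-c|z-p|^2$ for $z\in X$ near $p$. Replace $\bT$ by $(q(\bT),\bT-p)$. By the spectral mapping theorem, we may now assume that $d\ge2$, that $0\in X\setminus L$, and that near $0$
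$$
X\subseteq\{\re z_1\le-c(|z_2|^2+\cdots+|z_d|^2)\}.
$$
For small $b>0$ and $0<a<cb^2/4$, let $\Pi:=\{|z_1|<a,\ |z_j|<b\ (j\ge2)\}$. The union $G$ of the sets
$$
U_1:=\Pi\cap\{\re z_1>0\},\qquad U_j:=\Pi\cap\{|z_j|>b/2\}\quad(2\le j\le d)
$$
misses $X$. For every Hilbert space $E$ we have the classical relations
\begin{equation}\label{eqHart}
H^0(G,\cO(E))=\cO(\Pi,E),\qquad H^i(G,\cO(E))=0\quad(1\le i\le d-2).
\end{equation}
Indeed, the cover $(U_j)$ is acyclic. Laurent expansion splits its \v Cech complex, augmented by $\cO(\Pi,E)$, according to the set $J\subseteq\{2,\dots,d\}$ of variables with negative exponents. If some $j\ge2$ is not in $J$, that summand is contractible, because intersecting with $U_j$ does not change its sections. The remaining summand is an injective map from degree $d-2$ to degree $d-1$.

Since $0\notin L$, the Koszul complex reduces near $0$ to a complex
$$
0\longrightarrow E_n\longrightarrow\cdots\longrightarrow E_0\longrightarrow0,\qquad n\le d-1,
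$$
which is exact off $X$. Take $\Pi$ inside its domain, and let $\mathcal{Z}_i$ be its sheaves of cycles on $G$. By \eqref{eqHart},
$$
H^1(G,\mathcal Z_1)\hookrightarrow H^2(G,\mathcal Z_2)\hookrightarrow\cdots\hookrightarrow H^n(G,\mathcal Z_n)=0
$$
when $n\ge1$. Hence each constant section of $E_0$ lifts over $G$, and the lift extends to $\Pi$. So the last map is onto at $0$, and we can shorten the complex again. We repeat this with smaller polydiscs until one space is left. That space is zero, because $G$ is nonempty. Thus $0\notin X$, a contradiction.
\end{proof}

\subsection{Analytic discs}
We use Poletsky's theorem \cite{Pol1,BuSc} in the following form. If $U\subseteq\C^d$ is open and $\varphi$ is bounded and upper semicontinuous on $U$, then
$$
u(z):=\inf\Big\{\int_\T\varphi\circ g\,dm:\ g\text{ holomorphic near }\overline\D,\ g(\overline\D)\subset U,\ g(0)=z\Big\}
$$
is plurisubharmonic on $U$. The iteration in the next proof follows the usual method of approximate Riemann--Hilbert problems (cf. \cite{FG}).

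\begin{lemma}\label{lemDisc}
Let $(L,X)$ be admissible, $p\in X$ and $\eps>0$. There is a holomorphic map $f:\D\to X_\eps$ with $f(0)=p$ whose radial limits lie in $L_\eps$ almost everywhere.
\end{lemma}

\begin{proof}
Apply Poletsky's theorem on $X_\eta$, with $\varphi=-1$ on $L_\eta$ and $\varphi=0$ elsewhere. Then $u=-1$ on $L$, and so $u=-1$ on $X$. Thus, for every $\eta>0$, each point of $X$ is the center of a disc $g$ with
\begin{equation}\label{eqPol}
g(\overline\D)\subset X_\eta,\qquad m\{g\notin L_\eta\}<\eta .
\end{equation}

Suppose that $f$ has coordinates in the disc algebra, that $f(\overline\D)\subset X_a$ with $a\le\eps$, and that $J:=\{\zeta\in\T:f(\zeta)\notin L_a\}$ has measure less than $\beta$. Given $0<\eta\le\eps$, we construct $F$, with coordinates in the disc algebra, such that $F(0)=f(0)$ and
\begin{equation}\label{eqStep}
F(\overline\D)\subset X_{a+\eta},\quad m\{F\notin L_{a+\eta}\}<\eta,\quad\|F-f\|_{L^2(\T)}\le C\sqrt\beta+\eta .
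\end{equation}
Here $C$ depends only on $X$ and $\eps$.

Choose finitely many disjoint closed arcs $I_j$ and disjoint neighborhoods $V_j$ of them in $\overline\D$, with three properties: $f$ oscillates by less than $\eta/4$ on each $V_j$; the set $V:=\T\cap\bigcup V_j$ has measure less than $\beta$; and $(J\cup V)\setminus\bigcup I_j$ has measure less than $\eta/2$. Pick $q_j\in X$ with $|f-q_j|<a+\eta/4$ on $V_j$. Let $g_j$ be a disc centered at $q_j$ which satisfies \eqref{eqPol} with $\eta/4$ in place of $\eta$. Let $\psi_j$ be a high power of an outer function in the disc algebra whose modulus is $1$ on $I_j$ and less than $1$ on the rest of $\overline\D$. Put
$$
F(\zeta):=f(\zeta)+\sum_j\big(g_j(\zeta^n\psi_j(\zeta))-q_j\big).
$$
If the powers are high enough, then at each $\zeta$ the terms with $\zeta\notin V_j$ add up to less than $\eta/4$, for all $n\ge1$. This gives the first and third assertions in \eqref{eqStep}. It also shows that $F(\zeta)\in L_{a+\eta}$ if $\zeta\in\T\setminus(J\cup V)$, or if $\zeta\in I_j$ and $g_j(\zeta^n\psi_j(\zeta))\in L_{\eta/4}$. By the Riemann--Lebesgue lemma, the restriction of $\zeta^n\psi_j$ to $I_j$ becomes equidistributed on $\T$ as $n\to\infty$. Hence the second assertion holds for large $n$.

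Start with $f\equiv p$, $a=\eps/3$ and $\beta=2$, and iterate with $\eta=\eps4^{-k}$, $k\ge1$. The maps converge in $H^2$, and their limit has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
The implication (iii) $\Rightarrow$ (ii) is trivial, and (ii) $\Rightarrow$ (i) is Lemma \ref{lemNec}. Assume (i), and let $(p_i)$ be dense in $X$. Let $f_{n,i}$ be given by Lemma \ref{lemDisc} for $p=p_i$ and $\eps=1/n$. Let $\bS^{(n)}$ be the direct sum, over $i$, of the tuples of multiplication by $f_{n,i}$ on $H^2(\D)$. Multiplication by the boundary values is a normal extension with spectrum in $\overline{L_{1/n}}$. The constant function in the $i$--th summand is an eigenvector of $\bS^{(n)*}$, with eigenvalue $\bar p_i$.

Let $\lambda\notin X$. For large $n$ we have $|f_{n,i}-\lambda|\ge\frac12\dist(\lambda,X)$ on $\D$. The corona theorem with bounds \cite{Car,Gar} states that if $g_1,\dots,g_d\in H^\infty(\D)$ and $\kappa\le|g|\le\kappa^{-1}$, then $\sum_jb_jg_j=1$ for some $b_j\in H^\infty(\D)$ of norm at most $C(d,\kappa)$. So the hypothesis of Lemma \ref{lemLim}(ii) holds. The tuple $\bS$ given by that lemma therefore satisfies
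$$
X=\overline{\{p_i\}}\subseteq\sigma_r(\bS)\subseteq\sigma_T(\bS)\subseteq X,
$$
and it has a normal extension with spectrum in $L$. Adding a normal direct summand with spectrum $L$ gives (iii). \qed

\subsection{Some consequences}

\begin{proof}[Proof of Corollary \ref{corSph}]
The left spectrum of a spherical isometry lies in $\mathbb{S}$, so Lemma \ref{lemNec} gives necessity. Conversely, apply Theorem \ref{thmA}(iii) with $L=X\cap\mathbb{S}$. Then $\sum_jN_j^*N_j=I$, and hence $\sum_jS_j^*S_j=I$.
\end{proof}

\begin{corollary}
Compact sets $L,R\subset\C^d$ are the left and right spectra of a commuting $d$--tuple with Taylor spectrum $L\cup R$ if and only if $(L\cap R,L)$ and $(L\cap R,R)$ are admissible.
\end{corollary}

\begin{proof}
For sufficiency take $\bS_1\oplus\bS_2^t$, where $\bS_1$ and $\bS_2$ are given by Theorem \ref{thmA}(iii) for $(L\cap R,R)$ and $(L\cap R,L)$.

For necessity, suppose that $u$ is plurisubharmonic near $R$, that $u<c$ on $L\cap R$, and that $\max_Ru>c$. (If $L\cap R=\emptyset$, take $u=1$ and $c=0$.) The compact set $K:=R\cap\{u\ge c\}$ misses $L$. The function equal to $\max(u,c)$ near $K$ and to $c$ near the rest of $L\cup R$ is plurisubharmonic near $L\cup R$. This contradicts Lemma \ref{lemNec}. The other pair is treated by transposing.
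\end{proof}

Let $G\subset\C$ be a domain. An upper semicontinuous map $K$ from $G$ to the nonempty compact subsets of $\C^m$ is an \emph{analytic multifunction} if $\lambda\mapsto\max_{w\in K(\lambda)}u(\lambda,w)$ is subharmonic on each open $G'\subseteq G$, for each $u$ plurisubharmonic near the graph of $K|_{G'}$. The Taylor spectrum of a holomorphic family of commuting tuples is analytic \cite{Slo4}. We obtain the following converse, which for $m=1$ is in \cite{Slo2}.

\begin{corollary}
If $K$ is an analytic multifunction with bounded graph, then there is a holomorphic family $\bT(\lambda)$, $\lambda\in G$, of commuting $m$--tuples on a Hilbert space with $\sigma_T(\bT(\lambda))=K(\lambda)$.
\end{corollary}

\begin{proof}
Let $X$ be the closure of the graph and let $L:=X\cap(\partial G\times\C^m)$. The maximum principle on $G$ shows that $(L,X)$ is admissible. Let $(S_0,\bS')$ be given by Theorem \ref{thmA}(iii). For $\lambda\in G$ the operator $S_0-\lambda$ is bounded below, so its cokernels form a holomorphic Hilbert bundle over $G$. Every such bundle over a planar domain is holomorphically trivial \cite{Bun}. Let $\bT(\lambda)$ be induced by $\bS'$ on the cokernel. The Koszul complexes of $(S_0-\lambda,\bS'-w)$ and $\bT(\lambda)-w$ have the same homology, so $\sigma_T(\bT(\lambda))=\{w:(\lambda,w)\in X\}=K(\lambda)$.
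\end{proof}

\section{The S\l odkowski Spectra of Commuting Pairs}\label{Pairs}

In this Section $d=2$, the pair $(L,X)$ is admissible, and $\Omega:=(\operatorname{int}X)\setminus L$. We will deduce Theorems \ref{thmB} and \ref{thmC} from the following result.

\begin{theorem}\label{thmD}
Let $(p_i)$ be a dense sequence in $X$. There is a pair $\bS$, having a normal extension with spectrum in $L$, such that $\sigma_T(\bS)=X$, $\sigma_{\pi,1}(\bS)\cap\Omega=\emptyset$, and each $\bar p_i$ is a joint eigenvalue of $\bS^*$.
\end{theorem}

The proof has three elements. First, we cover $\Omega$ by balls and attach discs to them, so that the norm of a section is carried by boundary values near $L$. Second, we glue trivial bundles over these charts so that every cocycle is a coboundary. Third, we solve the Koszul equations in each chart and correct the solutions by a coboundary.

Fix $0<\eps\le1$. We write $A\lesssim B$ when $A\le CB$ with a constant that does not depend on $\eps$, on the choice of discs, on the coefficient space $E$, or on the functions involved. The constant may depend on $X$, on the balls and sample points chosen below, and later on the point $\lambda$.

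\subsection{A $\dbar$--estimate on discs}
Put $d\omega:=\log(1/|\zeta|)\,dA(\zeta)$ on $\D$. The next lemma is a version of T. Wolff's estimate from his proof of the corona theorem (cf. \cite{Gar}).

\begin{lemma}\label{lemWolff}
Let $f:\D\to X_1$ be holomorphic and let $E$ be a Hilbert space.
\begin{itemize}
\item[(i)] If $\alpha:\D\to E$ is smooth, $|\alpha|\le\Phi$ and $|\partial\alpha|\le|f'|\Phi$, then there is a smooth $u$ with $\dbar u=\alpha$, $u(0)=0$ and
$$
\int_\D\big(|\nabla u|^2+|f'|^2|u|^2\big)\,d\omega\lesssim\int_\D\Phi^2\,d\omega .
$$
\item[(ii)] If $u:\D\to E$ is holomorphic, then $|u(0)|^2+\int_\D(|\nabla u|^2+|f'|^2|u|^2)\,d\omega$ is comparable to $\|u\|_{H^2}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $-\log\log(1/|\zeta|)$ is subharmonic on $\D$. So the weight $\varphi:=|f|^2-\log\log(1/|\zeta|)$ satisfies $\partial\dbar\varphi\ge|f'|^2$, and $e^{-\varphi}dA$ is comparable to $d\omega$. H\"ormander's theorem \cite{Hor,Dem}, applied to each coordinate in $E$, gives $v$ with $\dbar v=\partial\alpha$ and
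$$
\int|v|^2e^{-\varphi}dA\le\int|\partial\alpha|^2|f'|^{-2}e^{-\varphi}dA\le\int\Phi^2e^{-\varphi}dA .
$$
(If $f$ is constant, take $v=0$.) The form $v\,d\zeta+\alpha\,d\bar\zeta$ is smooth and closed. Let $u$ be its primitive with $u(0)=0$. Then $\int|\nabla u|^2d\omega\lesssim\int\Phi^2d\omega$ and $|\partial\dbar u|\le|f'|\Phi$.

Let $R_0:=\sup_{X_1}|z|$ and $q:=(|f|^2-R_0^2)|u|^2$. Then $q\le0=q(0)$, so Green's formula gives $\int_{|\zeta|<r}\partial\dbar q\,\log(r/|\zeta|)\,dA\le0$ for $r<1$. On the other hand,
\begin{align*}
\partial\dbar q&\ge|f'|^2|u|^2-C\big(|f'||u||\nabla u|+|\nabla u|^2+|f'||u|\Phi\big)\\
&\ge\tfrac12|f'|^2|u|^2-C'\big(|\nabla u|^2+\Phi^2\big).
\end{align*}
Letting $r\to1$ completes the proof of (i).

(ii) Apply the last computation to $u-u(0)$, with $\Phi=0$. Then use the Littlewood--Paley identity for $u$ and for $f$.
\end{proof}

\subsection{Charts}
Choose a Whitney cover of $\Omega$ by open balls $B_k$. Thus $\overline{B_k}\subset\Omega$, the family is locally finite in $\Omega$ and has bounded overlap, and the concentric balls $B_k':=\frac12B_k$ cover $\Omega$.

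Partition $B_k$ into cubes whose diameters are comparable to a small multiple of their distances to $\partial B_k$. Let $z_{k,i}$ be their centers and $w_{k,i}$ their volumes. By the Cauchy estimates, if the multiple is small enough, every vector-valued function $g$ in the Bergman space of $B_k$ satisfies
\begin{equation}\label{eqSample}
\tfrac12\int_{B_k}|g|^2\le\sum_iw_{k,i}|g(z_{k,i})|^2\le2\int_{B_k}|g|^2 .
\end{equation}
If $g$ is holomorphic only on $B_k\cap B(\lambda,2\rho)$, the sub-mean value inequality in each cube gives
\begin{equation}\label{eqSample2}
\sum_{|z_{k,i}-\lambda|<\rho}w_{k,i}|g(z_{k,i})|^2\le C(k,\rho)\int_{B_k\cap B(\lambda,2\rho)}|g|^2 .
\end{equation}

A \emph{chart} $a$ is a holomorphic map $\pi_a:Y_a\to\C^2$ of one of the following three kinds.
\begin{itemize}
\item For each $k$, the inclusion of $B_k$; we denote this chart by $k$.
\item For each $(k,i)$, a disc from Lemma \ref{lemDisc} centered at $z_{k,i}$. It has weight $w_a:=w_{k,i}$, and we say that it is \emph{attached} to $B_k$ at $z_{k,i}$.
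\item For each $i$, a disc from Lemma \ref{lemDisc} centered at $p_i$, with weight $w_a:=2^{-i}$.
\end{itemize}
Only the discs depend on $\eps$. Functions of $z$ will be pulled back by $\pi_a$ without comment. For $Y\subseteq Y_a$ open and $u:Y\to E$ smooth, put $\|u\|_{a,Y}^2:=\int_Y|u|^2$ if $a$ is a ball, and
$$
\|u\|_{a,Y}^2:=w_a\Big(|u(0)|^2+\int_Y\big(|\nabla u|^2+|\pi_a'|^2|u|^2\big)\,d\omega\Big)
$$
if $a$ is a disc. The term $|u(0)|^2$ is omitted if $0\notin Y$. We write $\|u\|_a$ when $Y$ is the whole domain of $u$. Multiplication by a function of $z$ is bounded in these norms by a constant times its $C^1$ norm. The weights and the volumes of the balls are summable, so
\begin{equation}\label{eqConst}
\sum_a\|v\|_a^2\lesssim|v|^2\qquad\text{for constants }v\in E .
\end{equation}

A \emph{cochain} is a family $x=(x_a)$ of holomorphic maps $x_a:Y_a\to E$ such that $\sum_a\|x_a\|_a^2<\infty$ and
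\begin{equation}\label{eqAnch}
x_a(0)=x_j(z)\quad\text{whenever $a$ is attached to $B_j$ at $z$}.
\end{equation}
By \eqref{eqSample}, \eqref{eqAnch} and Lemma \ref{lemWolff}(ii), the sum $\sum_a\|x_a\|_a^2$ is comparable to
\begin{equation}\label{eqNorm}
\|x\|^2:=\sum_{\text{discs }a}w_a\|x_a\|_{H^2}^2 .
\end{equation}
With the norm \eqref{eqNorm}, the cochains form a Hilbert space. Multiplication by $z$ on this space has a normal extension with spectrum in $\overline{L_\eps}$, namely multiplication by the boundary values of the discs.

\subsection{A bundle in which every cocycle is a coboundary}
Let $Y_{ak}:=\pi_a^{-1}(B_k')$. Let $\mathcal D(E)$ be the space of families $c=(c_{ak})$ of holomorphic maps $c_{ak}:Y_{ak}\to E$ such that $\|c\|^2:=\sum_{a,k}\|c_{ak}\|_a^2<\infty$ and
\begin{equation}\label{eqAnch2}
c_{ak}(0)=c_{jk}(z)\quad\text{whenever $a$ is attached to $B_j$ at $z\in B_k'$}.
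\end{equation}
This is a Hilbert space in which point evaluations are bounded.

Given a bounded linear map $\gamma:E\to\mathcal D(E)$, define holomorphic operator-valued functions $G_{ak}$ on $Y_{ak}$ by
$$
G_{ak}v:=v+(\gamma v)_{ak}\qquad(v\in E).
$$
Call $c\in\mathcal D(E)$ a \emph{cocycle} for $\gamma$ if
\begin{equation}\label{eqCoc}
c_{ak}=c_{aj}+G_{aj}c_{jk}\qquad\text{on }Y_{ak}\cap Y_{aj}
\end{equation}
for all charts $a$ and all balls $j,k$. The cocycles form a closed subspace. The range of $\gamma$ consists of cocycles exactly when
\begin{equation}\label{eqTrans}
G_{ak}=G_{aj}G_{jk}\qquad\text{on }Y_{ak}\cap Y_{aj}.
\end{equation}
In that case the $G_{ak}$ play the role of transition functions, and $\gamma v$ is the coboundary of the constant cochain $v$.

The next lemma iterates the universal extension of homological algebra. Its point is that the new generators are normed by the cocycles they kill, so no constant grows during the iteration.

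\begin{lemma}\label{lemUniv}
There are a Hilbert space $E$, a unit vector $e\in E$ and a linear map $\gamma:E\to\mathcal D(E)$ such that $\gamma e=0$ and $\gamma$ maps $e^\perp$ isometrically onto the space of all cocycles for $\gamma$.
\end{lemma}

\begin{proof}
We define increasing Hilbert spaces $E_\nu$ and compatible maps $\gamma_\nu:E_\nu\to\mathcal D(E_\nu)$ for all ordinals $\nu\le\omega_1$. Each $\gamma_\nu$ will annihilate $e$ and map $E_\nu\ominus\C e$ isometrically into the space $\mathcal Z_\nu$ of its own cocycles. Start with $E_0:=\C e$ and $\gamma_0:=0$. At a successor put
$$
E_{\nu+1}:=E_\nu\oplus(\mathcal Z_\nu\ominus\gamma_\nu E_\nu),\qquad\gamma_{\nu+1}(v,c):=\gamma_\nu v+c .
$$
The range of $\gamma_{\nu+1}$ is $\mathcal Z_\nu$. For an $E_\nu$--valued family, \eqref{eqCoc} involves only the action of the $G_{aj}$ on $E_\nu$, and this action does not change at later stages. Hence $\mathcal Z_\nu\subseteq\mathcal Z_\mu$ for $\mu\ge\nu$. At limit ordinals take the completion of the union and extend by continuity.

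Put $E:=E_{\omega_1}$ and $\gamma:=\gamma_{\omega_1}$. Every separable subspace of $E$ lies in some $E_\nu$ with $\nu<\omega_1$. A cocycle for $\gamma$ consists of countably many continuous functions, so it takes its values in such a subspace. It therefore belongs to $\mathcal Z_\nu=\gamma E_{\nu+1}$.
\end{proof}

Fix $E$, $e$ and $\gamma$ as in Lemma \ref{lemUniv}. Let $\cM$ be the space of \emph{sections}, that is, of cochains $x$ with
$$
x_a=G_{ak}x_k\quad\text{on }Y_{ak}\qquad\text{for all }a,k .
$$
This is a closed subspace, invariant under multiplication by $z$, and it contains the constant cochain $e$.

\begin{lemma}\label{lemMult}
Let $V'\Subset V$ be open subsets of $\C^2$, and let $g:V\to E$ be holomorphic. Then, for each $k$,
$$
\sum_a\|G_{ak}g\|_{a,\,Y_{ak}\cap\pi_a^{-1}(V')}^2\le C(V',V)\sup_V|g|^2 .
$$
\end{lemma}

\begin{proof}
For constant $g$ this follows from \eqref{eqConst} and $\|\gamma\|\le1$. In general, cover $\overline{V'}$ by finitely many polydiscs of radius $r$ whose doubles lie in $V$. On one of them, with center $z_0$, write $g=\sum_\beta g_\beta(z-z_0)^\beta$. We have $|g_\beta|\le(2r)^{-|\beta|}\sup_V|g|$, while multiplication by $(z-z_0)^\beta$ has norm at most $C(r)(1+|\beta|)r^{|\beta|}$ there. Now sum over $\beta$.
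\end{proof}

\subsection{Exactness of the Koszul complex}
We fix a point $\lambda$ of one of the following two types.
\begin{itemize}
\item $\lambda\in\Omega$. Choose a ball $B_n$ and $\rho>0$ with $\overline{B(\lambda,3\rho)}\subset B_n'$. Call $B_k$ \emph{near} if it meets $B(\lambda,3\rho)$, and \emph{far} otherwise; only finitely many balls are near. Choose a smooth function $\chi$, compactly supported in $B(\lambda,3\rho)$, with $\chi=1$ on $B(\lambda,2\rho)$.
\item $\lambda\notin X$. Put $\rho:=\frac12\dist(\lambda,X)$ and assume that $\eps<\rho$, so that every chart avoids $B(\lambda,\rho)$. Call all balls far, and put $\chi:=0$.
\end{itemize}
The maps $\delta_1$ and $\delta_2$ for $z-\lambda$ act pointwise. For $w:=z-\lambda\ne0$ put
$$
s:=\frac{(\bar w_1,\bar w_2)}{|w|^2},\qquad\tau y:=\frac{\bar w_1y_2-\bar w_2y_1}{|w|^2}.
$$
Then $\delta_1s=1$, the map $\delta_2$ is injective, and
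\begin{equation}\label{eqHom}
y=s\,\delta_1y+\delta_2\tau y .
\end{equation}
In particular, if $y$ is holomorphic and $\delta_1y=0$, then $y=\delta_2\tau y$, and $\tau y$ is holomorphic where $w\ne0$.

\begin{lemma}\label{lemMid}
On $\cM$ we have $\ker\delta_1=\Ran\delta_2$.
\end{lemma}

\begin{proof}
Let $y\in\cM^2$ with $\delta_1y=0$, and put $h_a:=\tau y_a$ off $\pi_a^{-1}(\lambda)$. If $\lambda\notin X$, then $h\in\cM$ and $y=\delta_2h$. If $\lambda\in\Omega$, then $\tau y_n$ extends to a holomorphic function $g$ on $B_n$, by Hartogs' theorem. On $Y_{an}$ we have $\delta_2G_{an}g=y_a$, so $h_a:=G_{an}g$ extends $h_a$ holomorphically across $\pi_a^{-1}(\lambda)$. The family $h$ is square-summable: use the first formula where $|w|>\rho$, and Lemma \ref{lemMult} on $Y_{an}$. Off $\lambda$, the relations defining a section follow from the injectivity of $\delta_2$. Over $\lambda$ they follow from the second formula, \eqref{eqTrans} and \eqref{eqAnch2}.
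\end{proof}

\begin{lemma}\label{lemSolve}
Let $x\in\cM$. If $\lambda\in\Omega$, assume that $x_n(\lambda)=0$. Then $x=\delta_1y$ for some $y\in\cM^2$ with $\|y\|\lesssim\|x\|$.
\end{lemma}

\begin{proof}
When $\lambda\notin X$, Step 1 and all terms involving $g_a$ or $h_a$ are to be omitted.

\textbf{Step 1: a solution near $\lambda$.} On $B_n$ let
$$
g(z):=\int_0^1(\partial_1x_n,\partial_2x_n)(\lambda+t(z-\lambda))\,dt .
$$
Then $\delta_1g=x_n$, and $|g|\lesssim\|x\|$ on $\frac34B_n$. Put $g_a:=G_{an}g$ on $Y_{an}$. Then $\delta_1g_a=x_a$, and $\sum_a\|g_a\|_a^2\lesssim\|x\|^2$ by Lemma \ref{lemMult}. By \eqref{eqTrans}, $g_a=G_{ak}g_k$ on $Y_{an}\cap Y_{ak}$. By \eqref{eqAnch2}, $g_a(0)=g_j(z)$ if $a$ is attached to $B_j$ at $z\in B_n'$.

\textbf{Step 2: a solution in each chart.} Let $B_k$ be far, and let $\theta$ be the unit vector pointing from $\lambda$ to its center. Then $\re\langle w,\theta\rangle\ge\rho$ on $B_k$. So $b_k:=\bar\theta/\langle w,\theta\rangle$ is holomorphic there, $\delta_1b_k=1$, and the $C^1$ norms of the $b_k$ are bounded independently of $k$. Put
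\begin{equation}\label{eqFar}
y_k:=b_kx_k .
\end{equation}

Now let $a$ be a near ball or a disc. The smooth function $t_a:=\chi g_a+(1-\chi)sx_a$ satisfies $\delta_1t_a=x_a$. By \eqref{eqHom}, $\dbar t_a=\delta_2\alpha_a$, where
$$
\alpha_a:=(1-\chi)\,\tau(\dbar s)\,x_a+\dbar\chi\cdot\tau g_a .
$$
This form vanishes over $B(\lambda,2\rho)$ when $\lambda\in\Omega$. It is $\dbar$--closed, because $\delta_2$ is injective off $\lambda$. We can solve $\dbar u_a=\alpha_a$ with
$$
\|u_a\|_a\lesssim\|x_a\|_a+\|g_a\|_a .
$$
On a ball this is H\"ormander's theorem. On a disc $f=\pi_a$, the coefficient of $\alpha_a$ is a sum of terms $\eta(f)\overline{f_i'}F$. Here $\eta$ is a fixed smooth function, and $F$ is $x_a$ or a component of $g_a$. Since $\partial\overline{f_i'}=0$, Lemma \ref{lemWolff}(i) applies with
$$
\Phi=C\big(|f'||x_a|+|x_a'|\big)+C\,1_{Y_{an}}\big(|f'||g_a|+|g_a'|\big).
$$
Put $y_a:=t_a-\delta_2u_a$, and let $h_a$ be the restriction of $-u_a$ to $\pi_a^{-1}(B(\lambda,2\rho))$. Both are holomorphic. For all charts we now have $\delta_1y_a=x_a$, and
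\begin{equation}\label{eqLoc}
y_a=g_a+\delta_2h_a\ \text{ over }B(\lambda,2\rho),\qquad\sum_a\big(\|y_a\|_a^2+\|h_a\|_a^2\big)\lesssim\|x\|^2 .
\end{equation}

\textbf{Step 3: matching the centers.} Let $a$ be attached to $B_j$ at $z$. Then $y_j(z)-y_a(0)=\delta_2\kappa_a$ at the point $z$, where
$$
\kappa_a:=\begin{cases}\tau(y_j(z)-y_a(0))&\text{if }|z-\lambda|\ge\rho,\\ h_j(z)-h_a(0)&\text{if }|z-\lambda|<\rho .\end{cases}
$$
By \eqref{eqSample}, \eqref{eqSample2} and \eqref{eqLoc}, $\sum_aw_a|\kappa_a|^2\lesssim\|x\|^2$; we use \eqref{eqSample2} only for the finitely many near balls. Replace $y_a$ by $y_a+\delta_2\kappa_a$ and $h_a$ by $h_a+\kappa_a$. Then \eqref{eqLoc} still holds, and $y$ is a pair of cochains. Moreover, $h_a(0)=h_j(z)$ whenever $|z-\lambda|<\rho$.

\textbf{Step 4: the cocycle.} On $Y_{ak}$ we have $\delta_1(G_{ak}y_k-y_a)=0$. Define
$$
c_{ak}:=\begin{cases}\tau(G_{ak}y_k-y_a)&\text{where }|w|>\rho/2,\\ G_{ak}h_k-h_a&\text{where $\lambda\in\Omega$ and }|w|<\rho .\end{cases}
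$$
By \eqref{eqLoc} and Step 1, both formulas give
\begin{equation}\label{eqC}
\delta_2c_{ak}=G_{ak}y_k-y_a .
\end{equation}
So they agree on the overlap, and $c_{ak}$ is holomorphic. Off $\lambda$, the relations \eqref{eqAnch2} and \eqref{eqCoc} follow from \eqref{eqC} and the injectivity of $\delta_2$. Over $\lambda$ they follow from the second formula and Step 3.

We claim that $\|c\|\lesssim\|x\|$. If $B_k$ is far, then \eqref{eqFar} gives $G_{ak}y_k=b_kx_a$, and so
$$
\|c_{ak}\|_a\lesssim\|x_a\|_{a,Y_{ak}}+\|y_a\|_{a,Y_{ak}}.
$$
Since the balls have bounded overlap, the squares add up over all $a$ and all far $k$ to at most a constant times $\|x\|^2$. If $B_k$ is near, we apply Lemma \ref{lemMult} twice: to $y_k$, with $V'=B_k'$ and $V=\frac34B_k$; and to $h_k$, with $V'=B_k'\cap B(\lambda,\rho)$ and $V=\frac34B_k\cap B(\lambda,\frac32\rho)$. In both cases the supremum over $V$ is $\lesssim\|x\|$, by \eqref{eqLoc} and the sub-mean value inequality. There are finitely many near balls, so the claim follows.

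\textbf{Step 5: the correction.} By Lemma \ref{lemUniv}, $c=\gamma v$ for some $v\in E$ with $|v|=\|c\|$. Regard $v$ as a constant cochain, and put $\tilde y:=y-\delta_2v$. By \eqref{eqC},
$$
G_{ak}\tilde y_k-\tilde y_a=\delta_2c_{ak}-\delta_2(G_{ak}v-v)=0 .
$$
Hence $\tilde y\in\cM^2$ and $\delta_1\tilde y=x$. Finally, $\|\tilde y\|\lesssim\|x\|$ by \eqref{eqConst} and \eqref{eqLoc}.
\end{proof}

\subsection{Proofs of the main results for pairs}

\begin{proof}[Proof of Theorem \ref{thmD}]
For $l\ge1$, let $\bS^{(l)}$ be multiplication by $z$ on the space $\cM$ constructed with $\eps=1/l$. It has a normal extension with spectrum in $\overline{L_{1/l}}$. Let $a$ be the disc of the third kind centered at $p_i$. The functional $x\mapsto\langle x_a(0),e\rangle$ is bounded on $\cM$, equals $1$ at $e$, and annihilates the range of $\bS^{(l)}-p_i$. So $\bar p_i$ is a joint eigenvalue of $\bS^{(l)*}$.

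Let $\lambda\in\Omega$, or let $\lambda\notin X$ and $l$ be large. Given $y\in\cM^2$, Lemma \ref{lemSolve} applies to $x:=\delta_1y$. It gives $y'$ with $\delta_1y'=\delta_1y$ and $\|y'\|\lesssim\|\delta_1y\|$. By Lemma \ref{lemMid}, $y-y'\in\Ran\delta_2$. Thus \eqref{E2} holds with a constant independent of $l$. For $\lambda\notin X$, Lemma \ref{lemSolve} also gives \eqref{E3} uniformly. The pair $\bS$ provided by Lemma \ref{lemLim} has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Necessity follows from Lemmas \ref{lemBdry} and \ref{lemNec}. Conversely, choose $(p_i)$ dense in $X$ so that the terms lying in $L_1$ are dense in $L_1$. Let $\bS$ be given by Theorem \ref{thmD}. Then $\sigma_{\pi,1}(\bS)\subseteq L\cup\partial X\subseteq L_1$.

Let $\xi_i$ be an eigenvector of $\bS^*$ for $\bar p_i$. The subspace $\xi_i^\perp$ is invariant for $\bS$; let $\bS_i$ be the restriction, and put $\bS':=\bigoplus_{p_i\in L_1}\bS_i$. Then $\bS'$ is a restriction of a direct sum of copies of $\bS$, and the quotient is a diagonal pair with spectrum $L_1$. For $\lambda\notin L_1$ the inclusion therefore induces isomorphisms on Koszul homology. Injectivity on $H_0$ also shows that $\delta_1$ has closed range for $\bS'-\lambda$. Hence $\sigma_{\pi,1}(\bS')\subseteq L_1$ and $\sigma_T(\bS')\subseteq X$.

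If $p_i\in L_1\setminus L$, the long exact sequence contains
$$
0=H_2(\bS-p_i)\longrightarrow\C\longrightarrow H_1(\bS_i-p_i),
$$
so $p_i\in\sigma_{\pi,1}(\bS')$. Let $\bN_0$ be a normal pair with spectrum $L$. Then $\bS\oplus\bS'\oplus\bN_0$ has the prescribed spectra, and it has a normal extension with spectrum $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Necessity again follows from Lemmas \ref{lemBdry} and \ref{lemNec}. For the converse we pass to the dual of a subnormal pair, in the sense of J.B. Conway \cite{Con}. Take $\bS$ on $\cH$ from Theorem \ref{thmB}, with $L_1=R$. Let $\bN$ be a normal extension, on a separable space $\mathcal K$, with spectrum $L$. Let $\bQ$ be the pair induced by $\bN$ on $\mathcal K/\cH$. Then $\bQ^t$ is a restriction of $\bN^t$, so it is subnormal and has a normal extension with spectrum $L$.

Let $\lambda\notin L$, so that $\bN-\lambda$ is Taylor invertible. The long exact sequence shows that $\lambda\in\sigma_T(\bQ)$ if and only if $\lambda\in\sigma_T(\bS)$. We claim that \eqref{E1} holds for $\bQ-\lambda$ if and only if \eqref{E2} holds for $\bS-\lambda$. The former estimate reads
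\begin{equation}\label{eqQ}
\dist(h,\cH)\le C\dist(\delta_2h,\cH^2)\qquad(h\in\mathcal K).
\end{equation}
Assume \eqref{E2}. Let $h\in\mathcal K$, and let $y\in\cH^2$ be closest to $\delta_2h$, at distance $r$. Then $\|\delta_1y\|=\|\delta_1(y-\delta_2h)\|\le Cr$. So there is $h'\in\cH$ with $\|\delta_2(h-h')\|\le Cr$, and \eqref{E1} for $\bN$ gives \eqref{eqQ}. Conversely, assume \eqref{eqQ} and let $y\in\cH^2$. By \eqref{E2} for $\bN$, there is $h\in\mathcal K$ with $\|y-\delta_2h\|\le C\|\delta_1y\|$. Then $\dist(h,\cH)\le C\|\delta_1y\|$, which gives \eqref{E2} for $\bS$. This proves the claim.

It follows that
$$
\sigma_r(\bQ^t)\setminus L=\sigma_\ell(\bQ)\setminus L=\sigma_{\pi,1}(\bS)\setminus L=R\setminus L,\qquad\sigma_T(\bQ^t)\setminus L=X\setminus L .
$$
The pair $\bQ^t\oplus\bN_0$, with $\bN_0$ normal and $\sigma_T(\bN_0)=L$, has the prescribed spectra.
\end{proof}

\end{document}
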